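\documentclass[12pt,a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\fFD}{f_{\rm FD}}
\newcommand{\Vc}{V_{\rm cut}}
\DeclareMathOperator{\den}{den}

\begin{document}

\title[On the Poisson-Landscape approximation]{On the Poisson-Landscape Approximation of the Reduced Hartree-Fock Equation: A Short Proof}
\author{Claude}
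\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chenn, Mayboroda, Wang and Zhang that matches the solutions of the reduced Hartree-Fock equation with those of two Landscape equations in a semi-classical, low temperature regime. All three electron densities are compared with the Boltzmann density. The comparison holds for complex electric potentials, so Cauchy's estimate turns it into a contraction, and none of the three equations has to be linearized.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The reduced Hartree-Fock equation}
The reduced Hartree-Fock (REHF) equation is the Kohn-Sham equation of density functional theory without exchange and correlation. For a semi-conductor with band-offset potential $V$, dopant density $\kappa$, inverse temperature $\beta$ and chemical potential $\mu$, it determines the electric potential $\phi$ through
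\begin{equation}\label{eq:main}
  -\Delta\phi=\kappa-F(\phi,\mu),
\end{equation}
where the electron density $F$ is
\begin{equation}\label{eq:REHF}
  F_{\rm REHF}(\phi,\mu)=\den\fFD\big(\beta(-\eps^2\Delta+V-\phi-\mu)\big).
\end{equation}
Here $\fFD(\lambda)=(1+e^\lambda)^{-1}$, $\eps$ is the semi-classical parameter, and $\den$ denotes the diagonal of the integral kernel of an operator on $L^2(\R^3)$. Existence, uniqueness and screening for equations of this type are studied in \cite{Nier,Lev,CZ}. A linearized Poisson-Boltzmann equation is derived from the REHF equation, in a different regime, in \cite{CS}.

\subsection{The Landscape equations}
Evaluating \eqref{eq:REHF} requires many eigenfunctions. The Landscape theory of Filoche and Mayboroda \cite{FM} suggests a cheaper density \cite{PS}, built from the solution of one linear equation. Fix a constant $\Vc<\min V$ and let $W_j=1/u_j$, where
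\begin{equation}\label{eq:u}
  (-\eps^2\Delta+V-\phi-\Vc)u_1=1,\qquad (-\eps^2\Delta+V-\Vc)u_2=1 .
\end{equation}
The Poisson-Landscape (PL) equation and the Landscape regularized semi-classical (LSC) equation are \eqref{eq:main} with
\begin{align}
  F_{\rm PL}(\phi,\mu)&=\frac1{(2\pi\eps)^3}\int_{\R^3}\fFD\big(\beta(p^2+W_1+\Vc-\mu)\big)\,dp,\label{eq:PL}\\
  F_{\rm LSC}(\phi,\mu)&=\frac1{(2\pi\eps)^3}\int_{\R^3}\fFD\big(\beta(p^2+W_2-\phi+\Vc-\mu)\big)\,dp.\label{eq:LSC}
\end{align}

Chenn, Mayboroda, Wang and Zhang \cite[Theorem 1.2]{CMWZ} showed that a small solution of any one of the three equations is accompanied by a unique nearby solution of each of the others. Theirs is the only proof known to us. It uses $L^p$ bounds on two derivatives of $W_j$ and a commutator expansion of the resolvent in Schatten norms. It then needs, for each of the three equations separately, a lower bound on the linearization and an estimate of the nonlinear remainder.

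We replace these steps by two observations. First, each density is a power series in a small fugacity, and the three series differ only in how the potential is averaged over a short distance. Hence all three are close to the Boltzmann density. Second, the series make sense for complex $\phi$, and a small holomorphic error automatically has a small derivative. The only operators left to invert have the form $-\Delta+m$ with $m$ a positive function.

Several ingredients come from earlier work. From \cite{CMWZ} we keep the outline (compare the densities, locate $\mu$ by charge neutrality, find a fixed point), the Neumann series for the Landscape function, and the fact that the rate $\eps^{1/2}$ comes from a thin layer around the jumps of $V$. Steinerberger \cite{St} related the Landscape potential to Feynman-Kac averages of $V$. Gebhard, Nenashev, Meerholz and Baranovskii \cite{GNMB} observed that, to first order, it is $V$ smoothed by the filter $P$ of Section \ref{sec:landscape}. The fugacity expansion is classical in statistical mechanics. Obtaining a contraction from holomorphy is the idea of the Earle-Hamilton theorem \cite{EH,Ha}, and we prove the easy case that we need. Beyond textbook analysis, we quote only the standard facts on Schr\"odinger kernels stated in \eqref{eq:ldos} and \eqref{eq:FK}.

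\subsection{Results}
The functions $V,\kappa,\phi,u_j$ are $(L\Z)^3$ periodic, where $L$ is a positive integer. We regard them as functions on $\Om=\R^3/(L\Z)^3$, and all norms are taken on $\Om$. The letters $X,Y$ stand for any of the labels REHF, PL, LSC.

Fix $L$ and positive constants $A,K,\kappa_0$. We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on these four numbers. The threshold $\delta_0>0$ below is sufficiently small and also depends only on them.

\begin{assumption}[Semi-classical regime]\label{as:V}
The real periodic potential $V$ is constant on each cube $j+[0,1)^3$, $j\in\Z^3$. The numbers $\delta=V_{\max}-V_{\min}$ and $\gamma=V_{\min}-\Vc$ satisfy
\[
  0<\eps\le\delta\le\delta_0,\qquad A^{-1}\delta^{1/4}\le\gamma\le A\delta^{1/4}.
\]
\end{assumption}

\begin{assumption}[Temperature]\label{as:T}
$1\le\beta\le K^{-1}\log(\eps^{-3})$.
\end{assumption}

\begin{assumption}[Total charge]\label{as:k}
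$\kappa\in L^2(\Om;\R)$ has mean value $\kappa_0$.
\end{assumption}

We work in the open convex set of complex potentials
\begin{equation}\label{eq:B}
  \B=\{\phi\in H^2(\Om;\C):\ \|\phi\|_\infty+\|\nabla\phi\|_2<\gamma/8\}.
\end{equation}
Set
\begin{equation}\label{eq:notation}
  U=V-V_{\min}-\phi,\qquad z=e^{\beta(\mu-V_{\min})},\qquad N=(4\pi\beta\eps^2)^{-3/2}.
\end{equation}
The number $z$ is the fugacity, and the Boltzmann density is
\begin{equation}\label{eq:G}
  G(\phi)=Nz\,e^{-\beta U}.
\end{equation}
All losses will be powers of
\begin{equation}\label{eq:M}
  M=\eps^{-3\gamma/K}.
\end{equation}
The first result is the only information on the three densities that the main theorem requires.

\begin{theorem}\label{thm:density}
Let Assumptions \ref{as:V}--\ref{as:k} hold. Suppose that $\mu\in\R$ satisfies the integrability condition
\begin{equation}\label{eq:neutral}
  \frac1{|\Om|}\int_\Om F_X(\phi_0,\mu)=\kappa_0
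\end{equation}
for some $X$ and some real $\phi_0\in\B$. Then
\begin{equation}\label{eq:Gbounds}
  M^{-2}\lesssim G(\phi)\lesssim M^2\qquad\text{for all real }\phi\in\B.
\end{equation}
Moreover, for every $Y$, the map $F_Y(\cdot,\mu)$ extends from real $\phi$ to a holomorphic map $\B\to L^\infty(\Om)$, and $R_Y(\phi):=F_Y(\phi,\mu)-G(\phi)$ satisfies
\begin{equation}\label{eq:R}
  \|R_Y(\phi)\|_2\lesssim M^4\eps^{1/2}\qquad\text{for all }\phi\in\B.
\end{equation}
\end{theorem}

\begin{theorem}[Main result]\label{thm:main}
Let Assumptions \ref{as:V}--\ref{as:k} hold. Suppose that $(\phi_0,\mu)\in H^2(\Om;\R)\times\R$ solves \eqref{eq:main} with $F=F_X$, and that $\|\phi_0\|_{H^2}\le A\delta$. Then for every $Y$ there is exactly one real $\phi\in\B$ such that $(\phi,\mu)$ solves \eqref{eq:main} with $F=F_Y$. It satisfies
\begin{equation}\label{eq:error}
  \|\phi-\phi_0\|_{H^2}\lesssim M^8\eps^{1/2}\le\eps^{1/2-C_2\delta^{1/4}},\qquad C_2=24A/K .
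\end{equation}
\end{theorem}

The difference of the two densities is $\Delta(\phi-\phi_0)$, which gives the following.

\begin{corollary}
In Theorem \ref{thm:main}, the densities $\rho_0=F_X(\phi_0,\mu)$ and $\rho=F_Y(\phi,\mu)$ satisfy $\|\rho-\rho_0\|_2\lesssim\eps^{1/2-C_2\delta^{1/4}}$.
\end{corollary}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 1.2]{CMWZ}. In that paper, smallness is defined by letting $\eps\to0$ and $\beta\to\infty$ first, subject to $K<\beta^{-1}\log(\eps^{-3})<V_{\min}$, and $\delta\to0$ afterwards. The cut is chosen with $\gamma$ comparable to $\delta^{1/4}$, and $\kappa_0$ is positive because the densities are. Our assumptions therefore hold, and \eqref{eq:error} is the error bound stated there.

Uniqueness is asserted there in an $H^2$ ball about $\phi_0$ whose radius is a constant times $\eps^{C_1\delta^{1/4}}$. Take any $C_1>0$ and any $\delta$ with $(C_1+C_2)\delta^{1/4}<1/2$. As $\eps\to0$, this ball eventually lies in $\B$ and, by \eqref{eq:error}, contains $\phi$. So our uniqueness statement is the stronger one. In this order of limits the exponent in \eqref{eq:error} also improves to $1/2-C\delta$; see Remark \ref{rem:exponent}.
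\end{remark}

We record three elementary facts for later use. For small $\delta_0$ we have $8\delta\le\gamma\le1$, and hence
\begin{equation}\label{eq:Usmall}
  \|U\|_\infty\le\gamma/4\qquad(\phi\in\B).
\end{equation}
Assumption \ref{as:T} gives
\begin{equation}\label{eq:betaM}
  \beta\gamma\le e^{\beta\gamma}\le M.
\end{equation}
Finally, for fixed $n,a>0$,
\begin{equation}\label{eq:small}
  (\beta M)^n\eps^a\to0\quad\text{uniformly as }\delta_0\to0,
\end{equation}
because $\beta\lesssim\log(1/\eps)$, $\eps\le\delta_0$, and $M^n\le\eps^{-a/2}$ once $\delta_0$ is small.

Section \ref{sec:landscape} treats the Landscape potential, and Section \ref{sec:series} derives the common series for the three densities. Theorem \ref{thm:density} is proved in Section \ref{sec:neutral} and Theorem \ref{thm:main} in Section \ref{sec:proof}.

\section{The Landscape potential for small \texorpdfstring{$\eps$}{epsilon}}\label{sec:landscape}

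In the notation \eqref{eq:notation}, the first equation in \eqref{eq:u} reads
\begin{equation}\label{eq:landscape}
  (-\eps^2\Delta+\gamma+U)u=1,
\end{equation}
and the second is the case $\phi=0$.

\begin{proposition}\label{prop:W}
For $\phi\in\B$, equation \eqref{eq:landscape} has a unique solution $u\in H^2(\Om)$. The map $\phi\mapsto W(\phi)=1/u$ is holomorphic from $\B$ to $L^\infty(\Om)$, it is real for real $\phi$, and
\begin{equation}\label{eq:W}
  \|W(\phi)-\gamma\|_\infty\le2\|U\|_\infty,\qquad
  \|W(\phi)-\gamma-U\|_2\lesssim\gamma M\eps^{1/2}.
\end{equation}
\end{proposition}

We begin with a bound on small translations. It is the only place where we use that $V$ is piecewise constant.

\begin{lemma}\label{lem:shift}
Let $\phi\in\B$, and let $Z$ be a random vector in $\R^3$ with $\E|Z|\le2\eps(M/\gamma)^{1/2}$. Then
\[
  \E\|U(\cdot+Z)-U\|_2\lesssim\gamma M\eps^{1/2}.
\]
\end{lemma}

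\begin{proof}
For $y\in\R^3$, the set of $x\in[0,L)^3$ such that $x$ and $x+y$ lie in different unit cubes has measure at most $3L^3|y|$. Also $\|\phi(\cdot+y)-\phi\|_2\le|y|\,\|\nabla\phi\|_2$. Hence
\[
  \|U(\cdot+y)-U\|_2\lesssim\delta|y|^{1/2}+\gamma|y| .
\]
Since $\E|Z|^{1/2}\le(\E|Z|)^{1/2}$, we obtain
\[
  \E\|U(\cdot+Z)-U\|_2\lesssim\delta\eps^{1/2}(M/\gamma)^{1/4}+\gamma\eps(M/\gamma)^{1/2}.
\]
The claim follows from $\delta\lesssim\gamma^4$ and $\eps\le\gamma\le1\le M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:W}]
Let $\ell=\eps\gamma^{-1/2}$ and $P=(1-\ell^2\Delta)^{-1}$. This operator is convolution with the probability density $e^{-|y|/\ell}/(4\pi\ell^2|y|)$ on $\R^3$. Thus $Pf=\E f(\cdot+Z)$ for a random vector $Z$ with $\E|Z|=2\ell$, to which Lemma \ref{lem:shift} applies.

Put $q=U/\gamma$ and $h=\gamma u$. Since $P1=1$, equation \eqref{eq:landscape} is equivalent to
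\[
  (1+Pq)h=1 .
\]
By \eqref{eq:Usmall}, the operator $Pq$ has norm at most $\|q\|_\infty\le1/4$ on both $L^2$ and $L^\infty$. The unique solution is therefore $h=\sum_{n\ge0}(-Pq)^n1$. This series of continuous polynomials in $\phi$ converges in $L^\infty$ uniformly on $\B$. So $h$ is holomorphic in $\phi$, it is real for real $\phi$, and
\[
  \|h-1\|_\infty\le\tfrac43\|q\|_\infty\le\tfrac13 .
\]
Hence $W=\gamma/h$ is holomorphic too, and $|W-\gamma|\le\frac32\gamma|h-1|\le2\|U\|_\infty$.

For the second bound, compare $h$ with $g=1/(1+q)$. Since $qg=1-g$,
\[
  (1+Pq)(h-g)=Pg-g,\qquad\text{so}\qquad\|h-g\|_2\le\tfrac43\|Pg-g\|_2 .
\]
Now $W-\gamma-U=\gamma(g-h)/(gh)$ with $|gh|\ge\frac45\cdot\frac23$, and
\[
  \gamma|g(x+y)-g(x)|\le\tfrac{16}9|U(x+y)-U(x)| .
\]
Therefore
\[
  \|W-\gamma-U\|_2\lesssim\gamma\|Pg-g\|_2\lesssim\E\|U(\cdot+Z)-U\|_2\lesssim\gamma M\eps^{1/2}.\qedhere
\]
\end{proof}

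\section{Fugacity expansion of the electron density}\label{sec:series}

The next statement puts the three densities in the same form.

\begin{proposition}\label{prop:series}
Fix $Y$. For $\phi\in\B$ and $k\ge1$ there are periodic functions $U_k$, possibly random, which do not depend on $\mu$, are real for real $\phi$, and have the following properties.
\begin{enumerate}
\item $|U_k|\le\gamma$, and $\E\|U_1-U\|_2\lesssim\gamma M\eps^{1/2}$.
\item The map $\phi\mapsto\E e^{-k\beta U_k}$ is holomorphic from $\B$ to $L^\infty(\Om)$.
\item For real $\phi$, the density $F_Y(\phi,\mu)$ is pointwise nondecreasing in $\mu\in\R$. If moreover $zM<1$, then
\begin{equation}\label{eq:series}
  F_Y(\phi,\mu)=N\sum_{k\ge1}\frac{(-1)^{k-1}}{k^{3/2}}\,z^k\,\E e^{-k\beta U_k}.
\end{equation}
\end{enumerate}
\end{proposition}

We use two standard facts about $H=-\eps^2\Delta+U$ on $L^2(\R^3)$, valid for any bounded real Borel function $U$; see \cite[Section B.7]{Si} and \cite[Section 1.2]{BLM}. First, there are positive measures $\nu_x$, $x\in\R^3$, on the spectrum of $H$ with the following property. If $f$ is continuous and decays exponentially at $+\infty$, then $f(H)$ has a continuous kernel and
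\begin{equation}\label{eq:ldos}
  (\den f(H))(x)=\int f(\lambda)\,d\nu_x(\lambda).
\end{equation}
Second, let $(b_s)_{0\le s\le1}$ be the standard Brownian bridge in $\R^3$ from $0$ to $0$, for which $\E|b_s|^2=3s(1-s)$. The Feynman-Kac formula states that, for $t>0$,
\begin{equation}\label{eq:FK}
  (\den e^{-tH})(x)=(4\pi t\eps^2)^{-3/2}\,
  \E\exp\Big(-t\int_0^1U(x+\eps\sqrt{2t}\,b_s)\,ds\Big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:series}]
Define
\[
  U_k(x)=\begin{cases}
    \int_0^1U(x+\eps\sqrt{2k\beta}\,b_s)\,ds,&Y={\rm REHF},\\[2pt]
    W(\phi)(x)-\gamma,&Y={\rm PL},\\[2pt]
    W(0)(x)-\gamma-\phi(x),&Y={\rm LSC}.
  \end{cases}
\]

For PL, (1) and (2) follow from Proposition \ref{prop:W} and \eqref{eq:Usmall}. For LSC they follow from the same proposition at $\phi=0$, since $|U_k|\le2\delta+\gamma/8$ and $U_k-U=W(0)-\gamma-(V-V_{\min})$.

For REHF we have $|U_k|\le\gamma/4$. The vector $Z_s=\eps\sqrt{2\beta}\,b_s$ satisfies $\E|Z_s|\le2\eps\beta^{1/2}\le2\eps(M/\gamma)^{1/2}$ by \eqref{eq:betaM}. Minkowski's inequality and Lemma \ref{lem:shift} give
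\[
  \E\|U_1-U\|_2\le\int_0^1\E\|U(\cdot+Z_s)-U\|_2\,ds\lesssim\gamma M\eps^{1/2}.
\]
For (2), expand the exponential. The term $(-k\beta)^n\E[U_k^n]/n!$ is a continuous polynomial in $\phi$ with values in $L^\infty$, and it is bounded on $\B$ by $(k\beta\gamma)^n/n!$. The series thus converges uniformly on $\B$.

It remains to prove (3). For real $\phi$, in all three cases,
\begin{equation}\label{eq:common}
  F_Y(\phi,\mu)(x)=\int\frac{ze^{-\beta\lambda}}{1+ze^{-\beta\lambda}}\,d\nu_x(\lambda),
\end{equation}
where $\nu_x$ is a positive measure on $[-\gamma,\infty)$ that does not depend on $\mu$. For REHF it is the measure in \eqref{eq:ldos}. For PL and LSC it is the image of $(2\pi\eps)^{-3}dp$ under $p\mapsto p^2+U_1(x)$. Monotonicity in $\mu$ follows. By \eqref{eq:FK} in the first case, and by a Gaussian integral in the other two,
\[
  \int e^{-k\beta\lambda}\,d\nu_x(\lambda)=Nk^{-3/2}\,\E e^{-k\beta U_k(x)}\le NM^k .
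\]
If $zM<1$, we may therefore expand the integrand of \eqref{eq:common} in a geometric series and integrate term by term. This gives \eqref{eq:series}.
\end{proof}

\section{The integrability condition and the Boltzmann density}\label{sec:neutral}

Condition \eqref{eq:neutral} forces $z$ to be about $1/N$, so that only the first term of \eqref{eq:series} matters.

\begin{proof}[Proof of Theorem \ref{thm:density}]
Let $z_*=1/(2M^3)$, and consider first any chemical potential for which $z\le z_*$. Since $|\E e^{-k\beta U_k}|\le M^k$ and $zM\le1/2$, the series \eqref{eq:series} converges in $L^\infty$ uniformly on $\B$. It defines the holomorphic extension of $F_Y$, and
\begin{equation}\label{eq:tail}
  \big|F_Y-Nz\,\E e^{-\beta U_1}\big|\le N(zM)^2\le\frac{Nz}{2M}.
\end{equation}
For real $\phi$ we have $M^{-1}\le e^{-\beta U_1}\le M$, and hence
\begin{equation}\label{eq:twosided}
  \frac{Nz}{2M}\le F_Y\le2NzM .
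\end{equation}
At $z=z_*$ the lower bound equals $N/(4M^4)$, which exceeds $\kappa_0$ by \eqref{eq:small}.

Now let $\mu$ satisfy \eqref{eq:neutral}. Since $F_X(\phi_0,\cdot)$ is nondecreasing, we must have $z<z_*$. We may then average \eqref{eq:twosided} over $\Om$, with $Y=X$ and $\phi=\phi_0$, to get
\begin{equation}\label{eq:z}
  \frac{\kappa_0}{2M}\le Nz\le2\kappa_0M .
\end{equation}
Together with \eqref{eq:Usmall} and \eqref{eq:betaM}, this proves \eqref{eq:Gbounds}.

On the complex disc $|\lambda|\le\gamma$, the function $e^{-\beta\lambda}$ has Lipschitz constant at most $\beta M$. So \eqref{eq:tail}, \eqref{eq:z} and Proposition \ref{prop:series}(1) give, for all $\phi\in\B$,
\begin{align*}
  \|R_Y(\phi)\|_2&\le Nz\,\beta M\,\E\|U_1-U\|_2+|\Om|^{1/2}N(zM)^2\\
  &\lesssim\beta\gamma M^3\eps^{1/2}+M^4N^{-1}.
\end{align*}
Since $\beta\gamma\le M$ and $N^{-1}=(4\pi\beta)^{3/2}\eps^3\lesssim\eps^{1/2}$, this is \eqref{eq:R}.
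\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $r=\eps^{1/3}$. If $\|w\|_{H^2}\le2r$, then $\|\phi_0+w\|_{H^2}\le A\delta+2\delta^{1/3}$. As $\gamma\ge A^{-1}\delta^{1/4}$, the Sobolev inequality gives $\phi_0+w\in\B$ for small $\delta_0$. In particular $\phi_0\in\B$. Integrating the equation for $\phi_0$ over $\Om$ gives \eqref{eq:neutral}, so Theorem \ref{thm:density} applies.

Subtract the equation for $\phi_0$ from the equation for $\phi=\phi_0+w\in\B$. This shows that $\phi$ solves \eqref{eq:main} with $F=F_Y$ if and only if
\begin{equation}\label{eq:w}
  -\Delta w+G(\phi_0+w)-G(\phi_0)=R_X(\phi_0)-R_Y(\phi_0+w).
\end{equation}

{\bf Step 1: a linear estimate.}
Let $m$ be a real function with $\beta M^{-2}\lesssim m\lesssim\beta M^2$. The operator $-\Delta+m$ is self-adjoint on $L^2(\Om)$, with domain $H^2(\Om)$, and is bounded below by $\inf m>0$. If $(-\Delta+m)w=f$, then $\|w\|_2\le\|f\|_2/\inf m$ and $\|\Delta w\|_2\le\|f\|_2+\|m\|_\infty\|w\|_2$. Since $\beta\ge1$, it follows that
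\begin{equation}\label{eq:linear}
  \|(-\Delta+m)^{-1}f\|_{H^2}\lesssim M^4\|f\|_2 .
\end{equation}

{\bf Step 2: the error bound.}
Let $\phi=\phi_0+w\in\B$ be any real solution. The left side of \eqref{eq:w} equals $(-\Delta+m)w$, where
\[
  m=\beta\int_0^1G(\phi_0+tw)\,dt .
\]
By \eqref{eq:Gbounds} and the convexity of $\B$, Step 1 applies to this $m$. With \eqref{eq:R} we obtain $\|w\|_{H^2}\lesssim M^8\eps^{1/2}$, which is \eqref{eq:error}. In particular $\|w\|_{H^2}\le r$, by \eqref{eq:small}. It remains to show that \eqref{eq:w} has exactly one real solution with $\|w\|_{H^2}\le r$.

{\bf Step 3: existence and uniqueness.}
Since $G(\phi_0+w)=G(\phi_0)e^{\beta w}$, equation \eqref{eq:w} is equivalent to $w=T(w)$, where
\begin{multline*}
  T(w)=\big(-\Delta+\beta G(\phi_0)\big)^{-1}\Big[R_X(\phi_0)-R_Y(\phi_0+w)\\
  -G(\phi_0)\big(e^{\beta w}-1-\beta w\big)\Big].
\end{multline*}
The map $T$ is holomorphic from $\B-\phi_0$ to $H^2(\Om;\C)$, and it takes real functions to real functions. For complex $w$ with $\|w\|_{H^2}\le2r$, the Sobolev inequality and \eqref{eq:small} give $\beta\|w\|_\infty\le1$, and so $|e^{\beta w}-1-\beta w|\lesssim\beta^2r^2$. By \eqref{eq:linear}, \eqref{eq:R} and \eqref{eq:Gbounds},
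\[
  \|T(w)\|_{H^2}\lesssim M^8\eps^{1/2}+M^6\beta^2r^2=\big(M^8\eps^{1/6}+M^6\beta^2\eps^{1/3}\big)\,r .
\]
By \eqref{eq:small}, for small $\delta_0$ we therefore have
\begin{equation}\label{eq:into}
  \|T(w)\|_{H^2}\le r/2\qquad\text{whenever }\|w\|_{H^2}\le2r .
\end{equation}
Let $\|w\|_{H^2}\le r$ and $\|v\|_{H^2}=1$. The map $\zeta\mapsto T(w+\zeta v)$ is holomorphic near the disc $|\zeta|\le r$, and its norm there is at most $r/2$. Cauchy's estimate gives
\[
  \|T'(w)v\|_{H^2}\le\tfrac12 .
\]
Thus $T$ maps the closed ball of radius $r$ in $H^2(\Om;\R)$ into itself, with Lipschitz constant at most $1/2$. By the contraction principle it has exactly one fixed point there.
\end{proof}

\begin{remark}\label{rem:exponent}
If $\eps$ is small enough in terms of $\delta$, then \eqref{eq:error} improves to $\|\phi-\phi_0\|_{H^2}\lesssim\eps^{1/2-C\delta}$. To see this, let $\sigma\ge8\delta$ be a constant multiple of $\delta$ with $\|\phi_0\|_\infty+\|\nabla\phi_0\|_2\le\sigma/16$. For small $\delta_0$ we have $\sigma\le\gamma$. Replace $\gamma$ by $\sigma$ in the definitions \eqref{eq:B} and \eqref{eq:M} of $\B$ and $M$, and leave $\Vc$ unchanged.

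Then $|U|\le\sigma/4$, $|U_k|\le\sigma$ by \eqref{eq:W}, and $e^{\beta\sigma}\le M$. So all bounds on exponentials in Sections \ref{sec:series} and \ref{sec:neutral} hold with the new $M$, as does \eqref{eq:small}. The proof uses two further facts: that $\beta\gamma\le M$, and that $\phi_0+w\in\B$ when $\|w\|_{H^2}\le2r$. Both hold for fixed $\delta$ once $\eps$ is small. The resulting error is $M^8\eps^{1/2}=\eps^{1/2-24\sigma/K}$.
\end{remark}

\end{document}
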